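\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathcal T^+}
\newcommand{\Fil}{\mathcal F}
\newcommand{\rFil}{\widetilde{\mathcal F}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\HFred}{HF_{\mathrm{red}}}
\newcommand{\gr}{\mathrm{gr}}
\title[Heegaard Floer homology of Matsumoto's manifolds]{A short computation of the Heegaard Floer homology of Matsumoto's manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Matsumoto's manifold $M_n(K)$ is the $+1$-surgery on the $n$-twisted Whitehead double of a knot $K$.
Tange determined $HF^+(M_n(K))$ starting from Hedden's computation of the knot Floer homology of Whitehead doubles.
We give a short proof of Tange's theorem, for all $K$ and $n$, which does not use Hedden's computation.
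The main step is a Mayer--Vietoris argument in the link Floer complex of the boundary of an annulus.
\end{abstract}
\maketitle

\section{Introduction and computational results.}
\subsection{Matsumoto's manifolds and contractible bounds.}
Let $K$ be a knot in $S^3$ and $n$ an integer.
Tie the right-handed trefoil $T_{2,3}$ into one component of the Hopf link and $K$ into the other.
Surgery on the resulting link, with framings $0$ and $n$ respectively, gives a homology sphere $M_n(K)$, which Tange \cite{T} calls \emph{Matsumoto's manifold}.
If $D_+(K,n)$ is the positively clasped $n$-twisted Whitehead double, then
\begin{equation}\label{surgery}
M_n(K)=S^3_1(D_+(K,n)).
\end{equation}
Indeed, the Whitehead link is symmetric, and $+1$-surgery on one component turns the other into $T_{2,3}$.
So each side is the union of the exteriors of $T_{2,3}$ and $K$, with the longitude and meridian of $T_{2,3}$ glued to the meridian and $n$-framed longitude of $K$.

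The interest in these manifolds comes from asking which of them bound contractible $4$-manifolds.
Table~\ref{history} lists some earlier results.

\begin{table}[htbp]
\begin{tabular}{|c|l|l|}\hline
1984&Maruyama \cite{M}&$M_6(T_{2,3})$ has a contractible bound.\\\hline
1997&Akbulut \cite{A}&$M_0(T_{2,3})$ has none.\\\hline
2005&Eftekhary \cite{E1}&$\HFK(D_+(K,0),1)$ via longitude Floer homology.\\\hline
2007&Hedden \cite{H}&$\HFK$ and $\tau$ of $D_+(K,n)$, and $\widehat{HF}(M_n(K))$.\\\hline
2015&Tange \cite{T}&$HF^+(M_n(K))$.\\\hline
\end{tabular}
\medskip
\caption{Earlier work on $M_n(K)$ and $D_+(K,n)$.}\label{history}
\end{table}

We work over $\F=\Z/2\Z$.
Write $\F_{(d)}$ for a copy of $\F$ in degree $d$, and $\T_{(d)}$ for $\F[U,U^{-1}]/U\F[U]$ with lowest degree $d$.
Let $\Fil(K,i)\subset\widehat{CF}(S^3)$ be the knot filtration, and let
$$\iota_i:H_*(\Fil(K,i))\to\widehat{HF}(S^3)=\F_{(0)}$$
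be induced by inclusion.
By the definition of $\tau$, this map is onto for $i\ge\tau(K)$ and zero for $i<\tau(K)$.
Choose a quasi-isomorphism $\widehat{CF}(S^3)\to\F_{(0)}$ which vanishes on $\Fil(K,\tau(K)-1)$.
Its kernel on $\Fil(K,i)$ is Tange's \emph{reduced filtration} $\rFil(K,i)$, and
$$H_*(\rFil(K,i))\cong\ker\iota_i .$$
This group vanishes when $|i|$ exceeds the genus of $K$.

We reprove the following two theorems, of which the first is a special case of the second.

\begin{thm}[{\cite[Theorem 2]{T}}]\label{trefoil}
There is an isomorphism of graded $\F[U]$-modules
$$HF^+(M_n(T_{2,3}))\cong
\begin{cases}
\T_{(0)}\oplus\F_{(-1)}^{n-2}\oplus\F_{(-3)}^2&n\ge2,\\
\T_{(-2)}\oplus\F_{(-2)}^{1-n}\oplus\F_{(-3)}^2&n<2.
\end{cases}$$
\end{thm}

\begin{thm}[{\cite[Theorem 3]{T}}]\label{main}
Let $K\subset S^3$ be a knot of genus $g$, and put $\tau=\tau(K)$.
There is an isomorphism of graded $\F[U]$-modules
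$$HF^+(M_n(K))\cong
\begin{cases}
\T_{(0)}\oplus\F_{(-1)}^{\,n-2\tau}\oplus\displaystyle\bigoplus_{i=-g}^gH_{*+1}(\rFil(K,i))^2&n\ge2\tau,\\[3ex]
\T_{(-2)}\oplus\F_{(-2)}^{\,2\tau-n-1}\oplus\displaystyle\bigoplus_{i=-g}^gH_{*+1}(\rFil(K,i))^2&n<2\tau.
\end{cases}$$
The summands other than the tower form $\HFred(M_n(K))$, and $U$ acts on them by zero.
\end{thm}

The topological application is immediate.

\begin{cor}[\cite{T}]
For $n<2\tau(K)$, the manifold $M_n(K)$ is not the boundary of a smooth negative-definite or contractible $4$-manifold.
\end{cor}
\begin{proof}
The correction term of such a boundary is non-negative \cite[Section 9]{OS1}, whereas $d(M_n(K))=-2$.
\end{proof}

\subsection{The method and related work.}
The proof in \cite{T} takes as input Hedden's description of the filtered complex of $D_+(K,n)$ and of $\widehat{HF}(M_n(K))$.
Hedden obtains these by analyzing a special Heegaard diagram, identifying the top group with the Floer homology of the dual knot in $S^3_n(K)$, computing it for large $|n|$, and then following skein sequences to the other values of $n$.
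Doubling operators can also be treated with bordered Floer homology \cite{L}.

Our proof needs no particular Heegaard diagram, no dual knot and no pairing theorem, and it treats all $n$ at once.
It has three steps.
\begin{enumerate}
\item Resolving the clasp of $D_+(K,n)$ gives the boundary of an annulus.
The link Floer homology of this link lies on three adjacent diagonals.
Hence the knot filtrations of its two components cover the complex except for one corner group, and they meet in another.
Mayer--Vietoris then gives $\HFK(D_+(K,n),1)$ (Proposition~\ref{top}).
\item For a knot of genus one, this group and the correction term determine $HF^+$ of the $+1$-surgery (Lemma~\ref{genusone}).
\item The surgery exact triangle reads off the correction term from the ranks (Proposition~\ref{dinv}).
\end{enumerate}

Several ingredients have precedents.
The statement of Proposition~\ref{top} is part of \cite[Theorem 1.2]{H}; what we contribute is its proof.
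The mapping cone in that proof has the same shape as Eftekhary's formula for the dual knot (\cite{E2}, see also \cite{HL}).
The extremal Floer homology of the boundary of an annulus is studied by sutured methods in \cite{BD}, and its behavior under plumbing in \cite{CHS}.
The maps $\Psi_k$ in Lemma~\ref{vanish} are versions of the basepoint maps of Sarkar \cite{S} and Zemke \cite{Z}.
Lemma~\ref{genusone} is a graded form of \cite[Lemma 2.8]{BS}.
Step (3) is in the spirit of Hedden's determination of $\tau(D_+(K,n))$ by varying $n$.
None of these results is assumed below.
We use only general properties of Heegaard Floer homology, stated where they are needed, and the group $HF^+(S^3_0(T_{2,3}))$.

\section{The top knot Floer homology of $D_+(K,n)$.}
For a finite-dimensional graded vector space $W$, let $P(W)=\sum_m(\dim W_m)q^m$.
Put $\tau=\tau(K)$, $p_i=P(\ker\iota_i)$ and $x_+=\max\{x,0\}$.

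\begin{prop}\label{top}
For every knot $K$ and every integer $n$,
$$P\bigl(\HFK(D_+(K,n),1)\bigr)=2q\sum_{i\in\Z}p_i+(n-2\tau)_+\,q+(2\tau-n)_+ .$$
\end{prop}

\subsection{The link Floer complex.}
We recall the following from \cite{OS5}.
Let $L=L_1\cup L_2\subset S^3$ be an oriented link with linking number $\ell$.
Its Floer complex is a finitely generated free complex over $\F[u_1,u_2,v_1,v_2]$, where the exponents of $u_k$ and $v_k$ record the multiplicities of a disk at the basepoints $w_k$ and $z_k$ of $L_k$.
(This is $CFL^-(L)$, with the filtration recorded by the $v_k$.)
The generators have a Maslov grading $\gr\in\Z$ and Alexander gradings $A_1,A_2\in\Z+\ell/2$.
Put $A=A_1+A_2$ and $\gr'=\gr-2A$.

By homogeneity, an entry of the differential with non-zero constant term equals $1$.
After cancelling all such entries, the complex becomes $G\otimes\F[u_1,u_2,v_1,v_2]$, where $G=\widehat{HFL}(L)$, with
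$$\partial=\sum_{a,b\in\Z_{\ge0}^2}u^av^b\,\partial_{a,b},\qquad \partial_{a,b}:G\to G,\qquad\partial_{0,0}=0 .$$
The map $\partial_{a,b}$ changes $A_k$ by $a_k-b_k$, changes $\gr$ by $2|a|-1$, and changes $\gr'$ by $2|b|-1$.
Here $|a|=a_1+a_2$.
Write $G(h_1,h_2)$ for the part of $G$ with $(A_1,A_2)=(h_1,h_2)$, and $G^s=\HFK(L,s)$ for the part with $A=s$.
We need three standard facts.

\smallskip
\noindent(F1) \emph{Forgetting a component} \cite[Proposition 7.1]{OS5}.
Setting $u_k=0$ and $v_k=1$ gives the complex $\widehat C=(G,\widehat\partial)$ with $\widehat\partial=\sum_b\partial_{0,b}$, graded by $\gr$.
Let $V=\F_{(0)}\oplus\F_{(-1)}$.
For $k=1,2$, the complex $\widehat C$ filtered by $A_k-\ell/2$ is filtered homotopy equivalent to $\widehat{CF}(S^3)\otimes V$ filtered by the subcomplexes $\Fil(L_k,i)\otimes V$.

\smallskip
\noindent(F2) \emph{Forgetting the link} (\cite[Section 4]{OS5}, \cite[Section 2]{OS6}).
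Setting $u_k=1$ and $v_k=0$ gives the complex $C'=(G,\partial')$ with $\partial'=\sum_a\partial_{a,0}$, graded by $\gr'$.
It is the hat complex of $S^3$ with the two basepoints $z_1,z_2$.
In particular, $H_*(C')$ is supported in two consecutive degrees.

\smallskip
\noindent(F3) \emph{The skein sequence} (\cite[Theorem 1.1]{OS6}, \cite[Chapter 9]{OSS}).
If $K_+,K_-$ are knots and $(K_+,K_-,L)$ is an oriented skein triple, there is an exact sequence
$$\HFK_{m+1}(K_-,s)\to\HFK_m(L,s)\to\HFK_m(K_+,s)\to\HFK_m(K_-,s).$$

\smallskip
Apply (F3) at a crossing of the clasp of $D=D_+(K,n)$.
Then $K_+=D$, the knot $K_-$ is trivial, and $L$ is the oriented boundary of the $n$-framed annulus with core $K$.
Thus $\ell=-n$, and the components of $L$ are $K$ and its reverse.
Both components have the knot filtration of $K$, up to filtered homotopy equivalence \cite[Section 3]{OS3}.
From now on $L$ is this link.

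By (F3), $G^s\cong\HFK(D,s)$ as graded groups for $s\ne0$.
The knot $D$ has genus at most one.
So the genus bound and the symmetry $\HFK_m(D,1)\cong\HFK_{m-2}(D,-1)$ of \cite{OS3} give
\begin{equation}\label{band}
G=G^{-1}\oplus G^0\oplus G^1,\qquad P(G^1)=P(\HFK(D,1)),\qquad P(G^{-1})=q^{-2}P(G^1).
\end{equation}

\subsection{The Mayer--Vietoris argument.}
The following lemma will make a connecting homomorphism vanish.

\begin{lem}\label{vanish}
We have $\partial_{0,c}\,\partial_{0,b}=0$ for all $b$ and $c$.
\end{lem}
\begin{proof}
The composite lowers $A$ by $|b|+|c|$, and $\partial_{0,0}=0$.
By \eqref{band}, it suffices to consider $b=e_k$ and $c=e_l$, where $e_1,e_2$ are the unit vectors, and to evaluate on $x\in G^1$.

Put $\Psi_k=\sum_a\partial_{a,e_k}$.
Setting $u_1=u_2=1$ in $\partial^2=0$ and taking the coefficient of $v_k$ shows that $\Psi_k$ is a chain map of $C'$.
It raises $\gr'$ by one.
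So $\Psi_l\Psi_k$ raises $\gr'$ by two, and by (F2) it is zero on $H_*(C')$.

The differential $\partial'$ strictly raises $A$.
Hence $x$ is a cycle of $C'$, and no boundary of $C'$ has a non-zero component in $G^{-1}$.
It follows that $\Psi_l\Psi_kx$ is a boundary and that its component in $G^{-1}$ is zero.
Since $\partial_{a',e_l}\partial_{a,e_k}$ changes $A$ by $|a|+|a'|-2$, that component is $\partial_{0,e_l}\partial_{0,e_k}x$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{top}]
Fix integers $i,j$ with $i+j=n-1$.
Put $h_1=i-n/2$ and $h_2=j-n/2$, so that $h_1+h_2=-1$.
Consider the subcomplexes
$$X=\widehat C\{A_1\le h_1\},\qquad Y=\widehat C\{A_2\le h_2\}.$$
Since $-1\le A_1+A_2\le1$ on $G$, we have
$$X\cap Y=G(h_1,h_2),\qquad \widehat C/(X+Y)=G(h_1+1,h_2+1),$$
and both of these complexes have zero differential.
Let $Q_{ij}$ be the mapping cone of the sum map $X\oplus Y\to\widehat C$.
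Its degree $m$ part is $\widehat C_m\oplus X_{m-1}\oplus Y_{m-1}$, and its differential is
$$(x,\xi,\eta)\mapsto(\widehat\partial x+\xi+\eta,\ \widehat\partial\xi,\ \widehat\partial\eta).$$
We compute its homology in two ways.

\smallskip
\emph{From the corners.}
The projection $Q_{ij}\to\widehat C/(X+Y)$ has as kernel the cone of the surjection $X\oplus Y\to X+Y$.
The homology of this kernel is $X\cap Y$ with degrees raised by one.
Given $x\in G(h_1+1,h_2+1)$, put
$$\xi=\sum_{b_1>0}\partial_{0,b}\,x\in X,\qquad \eta=\sum_{b_1=0,\ b_2>0}\partial_{0,b}\,x\in Y.$$
Then $\widehat\partial x=\xi+\eta$, and $\widehat\partial\xi=\widehat\partial\eta=0$ by Lemma~\ref{vanish}.
So $(x,\xi,\eta)$ is a cycle lifting $x$, and the projection is onto in homology.
Therefore
$$P(H_*(Q_{ij}))=P(G(h_1+1,h_2+1))+q\,P(G(h_1,h_2)).$$
As $(i,j)$ varies, the two corners run once through the summands of $G^1$ and of $G^{-1}$.
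By \eqref{band},
\begin{equation}\label{first}
\sum_{i+j=n-1}P(H_*(Q_{ij}))=P(G^1)+qP(G^{-1})=(1+q^{-1})\,P(\HFK(D,1)).
\end{equation}

\emph{From the components.}
We have $P(H_*(Q_{ij}))=q\,P(\ker f)+P(\operatorname{coker}f)$, where $f$ is the map $H_*(X)\oplus H_*(Y)\to H_*(\widehat C)\cong V$.
By (F1), the restriction of $f$ to $H_*(X)$ has kernel $(\ker\iota_i)\otimes V$; it is onto if $i\ge\tau$ and zero otherwise.
The same holds for $H_*(Y)$ with $j$ in place of $i$.
If both restrictions are onto, $\ker f$ gains one further copy of $V$.
If both are zero, $\operatorname{coker}f=V$.
Hence
\begin{equation}\label{second}
P(H_*(Q_{ij}))=(1+q^{-1})(qp_i+qp_j+\varepsilon_{ij}),\qquad
\varepsilon_{ij}=\begin{cases}q&i,j\ge\tau,\\1&i,j<\tau,\\0&\text{otherwise.}\end{cases}
\end{equation}
Among the pairs with $i+j=n-1$, there are $(n-2\tau)_+$ with $i,j\ge\tau$, and $(2\tau-n)_+$ with $i,j<\tau$.
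Sum \eqref{second} over all pairs, compare with \eqref{first}, and divide by $1+q^{-1}$.
\end{proof}

\section{Heegaard Floer homology of $M_n(K)$ and $M_n(T_{2,3})$.}
\subsection{Surgery on a knot of genus one.}
Let $D\subset S^3$ be a knot of genus at most one, and let $C=CFK^\infty(D)$.
The large surgery formula holds for all slopes at least $2g(D)-1$ (\cite[Section 4]{OS3}, \cite{OS4}).
For the slope $+1$ it gives an isomorphism of absolutely graded $\F[U]$-modules
$$HF^+(S^3_1(D))\cong H_*(C\{\max(i,j)\ge0\}).$$

\begin{lem}\label{genusone}
Let $W$ be the graded vector space with $W_m=\HFK_{m+2}(D,1)$, and let $U$ act on it by zero.
Then $HF^+(S^3_1(D))$ is isomorphic either to $\T_{(0)}\oplus W$, or to $\T_{(-2)}\oplus W'$ where $W\cong\F_{(-2)}\oplus W'$.
\end{lem}
\begin{proof}
Take a reduced model of $C$, so that $|i-j|\le1$ on all generators.
The kernel of the projection $C\{\max(i,j)\ge0\}\to C\{i\ge0\}$ is then $C\{(-1,0)\}=W$, and $H_*(C\{i\ge0\})=\T_{(0)}$.
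The connecting map $\T_{(0)}\to W$ vanishes, because $U$ is onto on its source and zero on its target.
So we have an exact sequence of graded modules
$$0\to W\to HF^+(S^3_1(D))\xrightarrow{\ \pi\ }\T_{(0)}\to0 .$$
Let $\mathcal T$ be the tower in the middle term.
As $W$ is finite-dimensional, $\pi(\mathcal T)$ is a non-zero submodule on which $U$ is onto, and so it is all of $\T_{(0)}$.
Thus the middle term is $\mathcal T+W$.
It is therefore the direct sum of $\mathcal T$ and any graded complement of $\mathcal T\cap W$ in $W$.
Since $U$ kills $\mathcal T\cap W=\ker(\pi|_{\mathcal T})$, this intersection is either zero or the lowest group of $\mathcal T$.
In the first case $\mathcal T=\T_{(0)}$.
In the second, $\mathcal T=\T_{(-2)}$ and $\mathcal T\cap W=\F_{(-2)}$.
\end{proof}

\subsection{The correction term.}
Write $M_n=M_n(K)$.
By \eqref{surgery} and Proposition~\ref{top}, Lemma~\ref{genusone} applies to $M_n$ with a space $W$ satisfying
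\begin{equation}\label{W}
P(W)=2q^{-1}\sum_ip_i+(n-2\tau)_+\,q^{-1}+(2\tau-n)_+\,q^{-2}.
\end{equation}
In either case of the lemma, the part of $HF^+(M_n)$ in odd degrees is that of $W$.
So there is a constant $c$, independent of $n$, such that
\begin{equation}\label{odd}
\dim HF^+_{\mathrm{odd}}(M_n)=c+(n-2\tau)_+ .
\end{equation}

\begin{prop}\label{dinv}
We have $d(M_n)=0$ for $n\ge2\tau$, and $d(M_n)=-2$ for $n<2\tau$.
\end{prop}
\begin{proof}
In the surgery diagram of $M_{n+1}$, take a meridian of the component $K$.
Surgery on it with framing $0$ cancels $K$ and leaves $S^3_0(T_{2,3})$.
Surgery with framing $+1$ gives $M_n$, by blowing down.
By \cite[Section 8.1]{OS1},
$$HF^+(S^3_0(T_{2,3}))=\T_{(-1/2)}\oplus\T_{(-3/2)},$$
supported in the torsion Spin$^c$ structure.
So the surgery exact triangle is
$$\cdots\to HF^+(M_{n+1})\xrightarrow{F_1}\T_{(-1/2)}\oplus\T_{(-3/2)}\xrightarrow{F_2}HF^+(M_n)\xrightarrow{F_3}HF^+(M_{n+1})\to\cdots.$$
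The maps are $U$-equivariant, $F_1$ and $F_2$ have degree $-1/2$, and $F_3$ preserves the parity of the degree (\cite[Sections 9 and 10.4]{OS2}, \cite[Lemma 3.1]{OS1}).

The map $F_2$ sends $\T_{(-1/2)}$ into the odd degrees, where $U$ acts by zero.
Hence it vanishes on that tower, and we obtain an exact sequence
$$0\to HF^+_{\mathrm{odd}}(M_n)\to HF^+_{\mathrm{odd}}(M_{n+1})\to\T_{(-3/2)}\xrightarrow{F_2}HF^+_{\mathrm{even}}(M_n).$$
The odd groups are finite-dimensional, so $F_2$ is non-zero on $\T_{(-3/2)}$.
It therefore maps this tower onto the tower $\T_{(d(M_n))}$.
As $F_2$ has degree $-1/2$, the kernel has dimension $1+d(M_n)/2$.
By exactness and \eqref{odd},
$$1+\tfrac12d(M_n)=(n+1-2\tau)_+-(n-2\tau)_+ .$$
The right side is $1$ for $n\ge2\tau$ and $0$ for $n<2\tau$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
By Proposition~\ref{dinv}, the first case of Lemma~\ref{genusone} holds for $n\ge2\tau$, and the second for $n<2\tau$.
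The space $W$ is given by \eqref{W}, in which $q^{-1}p_i=P(H_{*+1}(\rFil(K,i)))$.
For $n\ge2\tau$ the reduced homology is $W$.
For $n<2\tau$ it is $W$ with one copy of $\F_{(-2)}$ removed.
These are the stated formulas.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{trefoil}]
For $T_{2,3}$ we have $g=\tau=1$, and $H_*(\Fil(T_{2,3},i))$ is $\F_{(-2)}$, $0$, $\F_{(0)}$ for $i=-1,0,1$.
So $\ker\iota_{-1}=\F_{(-2)}$ and the other kernels vanish.
Now apply Theorem~\ref{main}.
\end{proof}

\subsection{Euler numbers of the reduced filtration.}
Tange's formula for $\tau$ also follows from Proposition~\ref{top}, without the Casson invariant.

\begin{cor}[\cite{T}]
For a knot $K$ of genus $g$ we have $\tau(K)=\sum_{i=-g}^g\chi(\rFil(K,i))$.
\end{cor}
\begin{proof}
Take $n=0$ and $q=-1$ in Proposition~\ref{top}.
The left side is zero, since $D_+(K,0)$ has trivial Alexander polynomial.
The right side is $2\tau(K)-2\sum_i\chi(\rFil(K,i))$.
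\end{proof}

\end{document}
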